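\documentclass[11pt,oneside]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\lo}{\underline{\delta}}
\newcommand{\hi}{\overline{\delta}}

\title{\LARGE\bf An Elementary Convergence Proof for Heterogeneous
Learning in Zero-sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arslantas, Yuceel, Yalin and Sayin proved that two agents with different step
sizes, exploration rates and information learn the value of a zero-sum
stochastic game, up to an exploration error, when the discount factor is small.
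We give a short proof of their theorem that stays in discrete time. A pigeonhole
argument and a telescoping sum take the place of differential inclusions, and
one scalar averaging lemma takes the place of the asynchronous convergence
theorems. The only outside results used are Shapley's theorem and textbook
probability. The proof also gives a smaller error bound, and it relaxes the
condition $\gamma<d/2$ on the discount factor to $\gamma<1/2$, where
$d\in(0,1]$ is the limiting ratio of the agents' fast step sizes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Opponents cannot be expected to agree on a learning rule. The main theorem of
\citet[Theorem~2]{AYYS} shows that, in a zero-sum stochastic game, they do not
have to. Each agent may pick any member of a large family of best-response
dynamics, and both value estimates still approach the equilibrium values up to
an error proportional to the exploration. This paper proves that theorem by
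elementary means.

\medskip\noindent\textbf{Motivating Example.}
Suppose that one agent knows the model and runs fictitious play, while the other
sees only states and its own rewards, explores, and learns ten times as fast.
The theorem of \citet{AYYS} applies when $\gamma<0.05$. The ratio of the speeds
enters because their proof bounds the agents' anticipated payoffs at every late
stage. However, a value estimate is a slow average of these payoffs, so a bound
on average suffices. Such a bound is easier to prove, and it covers every
$\gamma<0.5$.

\medskip\noindent\textbf{Challenges.}
An exact best response is discontinuous. The usual potential, the sum of the
agents' best anticipated payoffs, can therefore gain a first-order error in a
single step. Moreover, the stage games drift and are not zero-sum.
\citet{AYYS} pass to a differential inclusion and locate its chain transitive
sets with a Lyapunov function built from entropy-regularized game values. They
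then apply a one-sided and a two-sided asynchronous convergence theorem. They
also import a timescale separation lemma from \citet{SZLBO}.

\medskip\noindent\textbf{Contributions.}
We prove the timescale separation directly and use none of the other tools. The
argument has three parts.
\begin{itemize}
\item \emph{Choosing a window.} Looking backward from any time, the pigeonhole
principle gives a window in which every response is still almost optimal at the
end. The error is small even relative to the length of the window
(Lemma~\ref{lem:scale}).
\item \emph{Telescoping.} Summing over such windows shows that, on average, the
two anticipated payoffs add up to at most the largest total payoff of the stage
game (Theorem~\ref{thm:stage}).
\item \emph{Closing the loop.} Each agent anticipates nearly its minimax value
or more. Together with the bound on the sum, this gives scalar inequalities for
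the limiting errors, and these yield the main theorem (Theorem~\ref{thm:main}).
\end{itemize}

\noindent\textbf{Related Works.}
Two-timescale best-response learning in zero-sum stochastic games was developed
by \citet{LPX}, \citet{SPO} and \citet{SZLBO}. Agent-dependent step sizes were
treated by \citet{SC} and then by \citet{AYYS}, in both cases through the theory
of \citet{BHS} and Lyapunov functions that descend from \citet{Harris}. From
these two papers we take the plan of bounding the value estimates from below
first. We know of no other proof of the theorem of \citet{AYYS}. The recent
analysis of actor-critic dynamics by \citet{DAS} relies on the same Lyapunov
approach in the zero-sum case. \citet{Chen} work in discrete time with coupled
drift inequalities, but for a different, symmetric algorithm whose responses are
all smoothed.

Our telescoping sum is a discrete form of the \emph{belief-affirming} property
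of \citet{MSS}: in continuous fictitious play, anticipated and average realized
payoffs agree asymptotically. \citet{Driesen} used their work to simplify the
convergence proof in continuous time. Examining the actions that are optimal
somewhere in a window goes back to \citet{Robinson}, who proceeds by induction
on submatrices. We instead apply the pigeonhole principle to the window length.
This is a common device in analysis, though we have not seen it used for
fictitious play. Removing a telescoping perturbation through summation by parts
is standard in stochastic approximation \citep{KY}.

\medskip\noindent\textbf{Organization.}
Sections~\ref{sec:game} and~\ref{sec:dynamics} define the game and the dynamics.
Section~\ref{sec:results} states and proves the results.
Section~\ref{sec:example} shows the window argument on classical fictitious
play, and Section~\ref{sec:conclusion} concludes. The appendices contain the
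elementary facts about sequences that we use.

\medskip\noindent\textbf{Notation.}
The agents are $i\in\{1,2\}$, and $j$ is the opponent of $i$. For a vector or
matrix $X$, we write $\max X$ for its largest entry and $\|X\|$ for its largest
absolute entry. Actions are identified with the vertices of the probability
simplex, and $H(\mu)=-\sum_a\mu(a)\log\mu(a)$.

\section{Game Formulation}\label{sec:game}

A zero-sum stochastic game (ZSSG) has a finite state set $S$, finite action sets
$A^i$ with simplices $\Delta^i$, a transition kernel $p$, a discount factor
$\gamma\in[0,1)$, and rewards with $r^1(s,a^1,a^2)+r^2(s,a^2,a^1)=0$. For
$v\in\mathbb{R}^S$, let $Q^i(s;v)$ be the $A^i\times A^j$ matrix with entries
\[
r^i(s,a^i,a^j)+\gamma\sum_{s_+\in S}p(s_+\mid s,a^1,a^2)\,v(s_+).
\]
By \citet{Shapley}, the equilibrium values $v_*^i\in\mathbb{R}^S$ satisfy
\begin{equation}\label{eq:shapley}
v_*^1+v_*^2=0,\qquad
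v_*^i(s)=\min_{\pi\in\Delta^j}\max\big(Q^i(s;v_*^i)\,\pi\big).
\end{equation}

Agent $i$ has a temperature $\tau^i\ge0$. For $q\in\mathbb{R}^{A^i}$ and
$\mu\in\Delta^i$, define
\[
\phi^i(q):=\max_{\nu\in\Delta^i}\{\nu^Tq+\tau^iH(\nu)\},\qquad
D^i(\mu,q):=\phi^i(q)-\mu^Tq-\tau^iH(\mu).
\]
The loss $D^i$ is nonnegative and convex in $\mu$. Call $\mu$ a \emph{response}
to $q$ if $D^i(\mu,q)=0$. For $\tau^i=0$, this means a best response. For
$\tau^i>0$, we have $\phi^i(q)=\tau^i\log\sum_a e^{q(a)/\tau^i}$, and the only
response is the smoothed best response $\nabla\phi^i(q)$, whose entries are
proportional to $e^{q(a)/\tau^i}$. Put $\xi^i:=\tau^i\log|A^i|$ and
$\xi:=\xi^1+\xi^2$. Since $0\le\tau^iH\le\xi^i$ on $\Delta^i$, every response
$\mu$ to $q$ satisfies
\begin{equation}\label{eq:greedy}
\mu^Tq\ge\max q-\xi^i.
\end{equation}

\section{A Family of Learning Dynamics}\label{sec:dynamics}

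We restate Algorithm Family~2 of \citet{AYYS}. Number the visits to a state $s$
by $t=0,1,\ldots$, and let $k_t=k_t(s)$ be the stage of visit $t$. At that
visit, agent $i$ holds a local Q-function $q_t^i(s)\in\mathbb{R}^{A^i}$ and a
value estimate $v_t^i(s)$. Both are initialized arbitrarily and change only on
visits to $s$. Let $\bar v_k^i\in\mathbb{R}^S$ list the value estimates held
when stage $k$ is played, and set
\[
Q_t^i(s):=Q^i(s;\bar v^i_{k_t}).
\]
We drop the argument $s$ when the state is fixed.

At visit $t$, agent $i$ selects a response $\mu_t^i$ to $q_t^i$. If $\tau^i=0$,
this is a pure action, with ties broken arbitrarily. The actions
$a_t^i\sim\mu_t^i$ are drawn independently, and the game moves to a state $s_+$.
Agent $i$ sees $a_t^j$ with probability $\theta^i\in[0,1]$, independently of the
play so far. If it sees $a_t^j$ and knows $(r^i,p)$, it makes the
\emph{belief-based} update
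\begin{equation}\label{eq:belief}
q_{t+1}^i=q_t^i+\alpha_t^i\,(Q_t^ia_t^j-q_t^i).
\end{equation}
Otherwise it makes the \emph{payoff-based} update, which changes only the entry
$a=a_t^i$:
\begin{equation}\label{eq:payoff}
q_{t+1}^i(a)=q_t^i(a)+\min\Big\{1,\frac{\alpha_t^i}{\mu_t^i(a)}\Big\}
\big(r^i(s,a,a_t^j)+\gamma\,\bar v_{k_t}^i(s_+)-q_t^i(a)\big).
\end{equation}
In both cases the value estimate moves toward the \emph{anticipated payoff}
$m_t^i$:
\begin{equation}\label{eq:v}
v_{t+1}^i=(1-\beta_t^i)\,v_t^i+\beta_t^i\,m_t^i,\qquad
m_t^i:=(\mu_t^i)^Tq_t^i.
\end{equation}
The weighted empirical average of the opponent's actions at $s$ is given by
\begin{equation}\label{eq:pi}
\pi_{t+1}^j=(1-\alpha_t^i)\,\pi_t^j+\alpha_t^i\,a_t^j,\qquad
\pi_0^j\in\Delta^j\text{ arbitrary}.
\end{equation}

\begin{remark}
We have made two conventions of \citet{AYYS} explicit. Their payoff-based update
is defined through the smoothed best response, so an agent with $\tau^i=0$
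always uses \eqref{eq:belief}. Also, as in their proof, $Q_t^i(s)$ is formed
from the value estimates that are current at visit $t$ to $s$.
\end{remark}

\section{Convergence Results}\label{sec:results}

We begin with a deterministic bound for a slowly drifting stage game, which need
not be zero-sum. We then apply it at each state of a ZSSG.

\subsection{Heterogeneous Learning in Stage Games}

Let $n:=|A^1|+|A^2|$. Moving $q$ by $h$ can cost a best response a loss of order
$h$. The next lemma says that, for a suitable $h$, the loss is much smaller.

\begin{lemma}\label{lem:scale}
Let $K>0$ and $\epsilon\in(0,1)$. For every pair $(q^1,q^2)$ there is an
$h\in[\epsilon^{n+1},\epsilon]$ such that, for $i=1,2$, every response $\mu$ to
any $q'$ with $\|q'-q^i\|\le Kh$ satisfies
\[
D^i(\mu,q^i)\le K'\epsilon h.
\]
The constant $K'$ depends only on $K$, $\tau^1$ and $\tau^2$.
\end{lemma}

\begin{proof}
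Call $\max q^i-q^i(a)$ the \emph{gap} of the action $a\in A^i$. There are $n$
gaps, and the $n+1$ intervals $(2K\epsilon h,\,2Kh]$ with
$h\in\{\epsilon,\epsilon^2,\ldots,\epsilon^{n+1}\}$ are disjoint. Choose an $h$
whose interval contains no gap.

Let $\tau^i=0$. An action that maximizes $q'$ has gap at most $2Kh$, and hence
at most $2K\epsilon h$. Thus $D^i(\mu,q^i)\le2K\epsilon h$.

Let $\tau^i>0$. The second derivative of $\phi^i$ in a direction $x$ is
$1/\tau^i$ times the variance of $x$ under the smoothed best response, so it is
at most $\|x\|^2/\tau^i$. By Taylor's theorem,
\[
D^i(\mu,q^i)=\phi^i(q^i)-\phi^i(q')-\nabla\phi^i(q')^T(q^i-q')
\le\frac{K^2h^2}{2\tau^i}\le\frac{K^2}{2\tau^i}\,\epsilon h.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:stage}
Let $\alpha_t\in(0,1)$ satisfy $\alpha_t\to0$ and $\sum_t\alpha_t=\infty$, and
let $d^1,d^2>0$. For $i=1,2$, let $(q_t^i)$ and $(Q_t^i)$ be bounded sequences
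of vectors and matrices, let $\mu_t^i$ be a response to $q_t^i$, and put
$m_t^i=(\mu_t^i)^Tq_t^i$. Suppose that
\begin{equation}\label{eq:hyp}
q_{t+1}^i-q_t^i=d^i\alpha_t\,(Q_t^i\mu_t^j-q_t^i)+e_t^i+o(\alpha_t),\qquad
Q_{t+1}^i-Q_t^i=o(\alpha_t),
\end{equation}
where $\sum_te_t^i$ converges. Then for every
$c>\limsup_t\max\big(Q_t^1+(Q_t^2)^T\big)$ there is a bounded sequence $(W_t)$
such that
\begin{equation}\label{eq:W}
m_t^1+m_t^2\le c+\frac{W_{t+1}-W_t}{\alpha_t}\qquad\text{for all }t.
\end{equation}
\end{theorem}

The idea is to treat a whole window as one step in which each agent plays its
average response. Lemma~\ref{lem:scale} makes this average nearly optimal at the
\emph{end} of the step, which is what an upper bound on the increase of $\phi^i$
requires.

\begin{proof}
Let $\Phi_t:=\phi^1(q_t^1)/d^1+\phi^2(q_t^2)/d^2$, which is bounded. Fix
$K:=1+\sup_{i,t}d^i\|Q_t^i\mu_t^j-q_t^i\|$ and $\epsilon\in(0,1)$. The constants
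in $O(\cdot)$ below depend only on $K$, the $d^i$ and the $\tau^i$.

\emph{One window.} Given a time $w$, take $h$ from Lemma~\ref{lem:scale} for the
pair $(q_w^1,q_w^2)$. The \emph{window} of $w$ is the longest integer interval
$I=[u,w)$ whose mass $\sigma:=\sum_{t\in I}\alpha_t$ is at most $h$. As
$w\to\infty$, we have $u\to\infty$ and $h-\sigma\to0$. Also, the sums of the
error terms $e_t^i$ and $o(\alpha_t)$ of \eqref{eq:hyp} over subintervals of $I$
tend to zero uniformly. Since $h\ge\epsilon^{n+1}$, for all large $w$ we have
$\sigma\ge h/2$, and these sums have total norm at most $\epsilon\sigma$. Hence
\begin{equation}\label{eq:close}
\|q_t^i-q_w^i\|\le Kh\le K\epsilon,\qquad
\|Q_t^i-Q_w^i\|\le\epsilon\qquad(t\in I).
\end{equation}
Put $\bmu^i:=\sigma^{-1}\sum_{t\in I}\alpha_t\mu_t^i$. By \eqref{eq:hyp} and
\eqref{eq:close},
\begin{equation}\label{eq:block}
\frac{q_w^i-q_u^i}{d^i}=\sigma\,(Q_w^i\bmu^j-q_w^i)+O(\epsilon\sigma),\qquad
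\sigma\,(\bmu^i)^Tq_w^i=\sum_{t\in I}\alpha_tm_t^i+O(\epsilon\sigma).
\end{equation}
By \eqref{eq:close}, Lemma~\ref{lem:scale} and convexity,
$D^i(\bmu^i,q_w^i)\le K'\epsilon h=O(\epsilon\sigma)$. Since
$D^i(\bmu^i,q_u^i)\ge0$, subtracting gives
\[
\phi^i(q_w^i)-\phi^i(q_u^i)\le(\bmu^i)^T(q_w^i-q_u^i)+O(\epsilon\sigma).
\]
Divide by $d^i$, substitute \eqref{eq:block}, and add over $i$:
\[
\Phi_w-\Phi_u\le\sigma\,(\bmu^1)^T\big(Q_w^1+(Q_w^2)^T\big)\bmu^2
-\sum_{t\in I}\alpha_t(m_t^1+m_t^2)+O(\epsilon\sigma).
\]
The hypothesis on $c$ is a strict inequality. So we can fix $\epsilon$ small,
and then $w_0\ge1$ large, such that the window $[u,w)$ of every $w\ge w_0$ is
nonempty and satisfies
\begin{equation}\label{eq:tele}
\Sigma(u,w):=\sum_{u\le t<w}\alpha_t(m_t^1+m_t^2-c)\le\Phi_u-\Phi_w.
\end{equation}

\emph{Telescoping.} Take any interval of times, and remove windows from its
right end for as long as they fit and the right endpoint is at least $w_0$. By
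\eqref{eq:tele}, the removed windows contribute at most $2\sup_t|\Phi_t|$ to
$\Sigma$. What remains lies in $[0,w_0)$ or in a single window, so its mass is
at most $w_0$. Since the $m_t^i$ are bounded, $\Sigma(u,w)$ is bounded above
over all $0\le u\le w$. Therefore $W_t:=\max_{0\le u\le t}\Sigma(u,t)\ge0$ is
bounded. It satisfies $W_{t+1}\ge W_t+\alpha_t(m_t^1+m_t^2-c)$, which is
\eqref{eq:W}.
\end{proof}

\subsection{Heterogeneous Learning in ZSSGs}

We work under the four assumptions of \citet{AYYS}. The first three apply to
each agent $i$.

\begin{assumption}\label{as:alpha}
The sequence $\alpha_t^i\in(0,1)$ is non-increasing, tends to zero, and has
infinite sum. If $\tau^i>0$, it is square summable.
\end{assumption}

\begin{assumption}\label{as:beta}
The sequence $\beta_t^i\in(0,1)$ is non-increasing, tends to zero, and has
infinite sum.
\end{assumption}

\begin{assumption}\label{as:scales}
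For each $M\in(0,1)$ there is a non-decreasing polynomial $C$ such that
$\beta_l^i\le\lambda\alpha_t^i$ whenever $\lambda\in(0,1)$, $t\ge C(1/\lambda)$
and $Mt<l\le t$.
\end{assumption}

Draw an edge from $s$ to $s'$ if, for all actions of the agents with $\tau^i=0$,
there are actions of the agents with $\tau^i>0$ for which
$p(s'\mid s,a^1,a^2)>0$.

\begin{assumption}\label{as:graph}
This directed graph on $S$ is strongly connected.
\end{assumption}

Assumption~\ref{as:scales} enters only through the following lemma, which is
proved in Appendix~\ref{app:steps}.

\begin{lemma}\label{lem:steps}
Let Assumptions~\ref{as:alpha}--\ref{as:scales} hold, and let
$\alpha_t^1/\alpha_t^2\to d\in(0,1]$. Then, for $i=1,2$:
\begin{itemize}
\item[(a)] for each $M\in(0,1)$ there is a $\kappa>0$ with
$\beta^i_{\lfloor Mt\rfloor}/\alpha_t^1=O(t^{-\kappa})$;
\item[(b)] the series $\sum_t(\beta_t^i/\alpha_t^1)(W_{t+1}-W_t)$ converges for
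every bounded sequence $(W_t)$.
\end{itemize}
\end{lemma}

We can now state the main theorem. It assumes no relation between $\beta^1$ and
$\beta^2$.

\begin{theorem}\label{thm:main}
Let each agent in a ZSSG follow any of the dynamics of
Section~\ref{sec:dynamics}. Let Assumptions~\ref{as:alpha}--\ref{as:graph} hold,
let $\alpha_t^1/\alpha_t^2\to d\in(0,1]$, and let $\gamma<1/2$. Then, almost
surely, for $i=1,2$ and every $s\in S$,
\[
\|q_t^i(s)-Q_t^i(s)\pi_t^j(s)\|_2\to0
\qquad\text{and}\qquad
\limsup_{t\to\infty}|v_t^i(s)-v_*^i(s)|\le\frac{\xi}{1-2\gamma}.
\]
\end{theorem}

\begin{remark}
Theorem~2 of \citet{AYYS} assumes $\gamma<d/2$ and bounds the error by $\xi$
times the leftmost quantity in
\[
\frac{2d+2\gamma-3\gamma d}{(1-\gamma)(d-2\gamma)}
>\frac{d}{d-2\gamma}\ge\frac{1}{1-2\gamma}.
\]
The first inequality holds because
$2d+2\gamma-3\gamma d=d(1-\gamma)+d+2\gamma(1-d)$, and the second because
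$d\le1$. So Theorem~\ref{thm:main} contains their theorem.
\end{remark}

The proof has four steps. The first two verify \eqref{eq:hyp} at each state and
give the tracking claim. The third bounds the value estimates from below. The
fourth uses Theorem~\ref{thm:stage} to turn the lower bound for one agent into
an upper bound for the other. We repeatedly use Lemma~\ref{lem:avg} of
Appendix~\ref{app:prelim}: a running average inherits the asymptotic bounds of
its inputs, even when it is perturbed by the terms of a convergent series.

\begin{proof}
Let $B$ bound the initial estimates and $|r^i|/(1-\gamma)$. Every update is a
convex combination, so all entries of $q_t^i$, $v_t^i$ and $Q_t^i$ stay in
$[-B,B]$. An agent with $\tau^i>0$ therefore plays each action with probability
at least $e^{-2B/\tau^i}/|A^i|$. Put $\alpha_t:=\alpha_t^1$ and
$(d^1,d^2):=(1,1/d)$, so that $\alpha_t^i=d^i\alpha_t+o(\alpha_t)$.

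Fix a state $s$. Let $\mathcal F_t$ be the history up to stage $k_t$, including
the responses $\mu_t^1,\mu_t^2$ but not the draws from them. All asymptotic
statements below hold almost surely.

\medskip\noindent\emph{Step 1: The stage games drift slowly.}
Whatever the history and the tie-breaking, each edge out of the current state is
followed with probability bounded away from zero. By Assumption~\ref{as:graph},
there is a $p_0\in(0,1)$ such that, after any history, any given state is
visited in the next $|S|$ stages with probability at least $p_0$. Thus every
$k_t$ is finite, and the return times $g_t:=k_{t+1}-k_t$ satisfy
\[
\mathbb P(g_t>l|S|\mid\mathcal F_t)\le(1-p_0)^l\qquad(l=0,1,\ldots).
\]
The Borel--Cantelli lemma gives $g_t=O(\log t)$. The $g_t$ have conditional
means at most $|S|/p_0$ and bounded second moments. So the martingale strong law
gives $k_t\le Lt$ for large $t$, where $L:=1+|S|/p_0$.

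This last bound holds at every state, and $k_t\ge t$. Hence, for large $t$,
every state has been visited at least $\lfloor t/L\rfloor$ times before stage
$k_t$. Each of the next $g_t$ updates then moves $\bar v^i$ by at most
$2B\beta^i_{\lfloor t/L\rfloor}$. By Lemma~\ref{lem:steps}(a),
\begin{equation}\label{eq:slow}
\|Q_{t+1}^i-Q_t^i\|\le2B\,g_t\,\beta^i_{\lfloor t/L\rfloor}
=O(\alpha_t\,t^{-\kappa}\log t)=o(\alpha_t).
\end{equation}

\medskip\noindent\emph{Step 2: Tracking.}
After a deterministic number of visits, the minimum in \eqref{eq:payoff} equals
$\alpha_t^i/\mu_t^i(a)$. From then on, the increments in \eqref{eq:belief} and
\eqref{eq:payoff} have the same conditional mean, and
\begin{equation}\label{eq:sa}
q_{t+1}^i=q_t^i+\alpha_t^i\,(Q_t^i\mu_t^j-q_t^i+\omega_t^i),
\end{equation}
where the $\omega_t^i$ are bounded martingale differences. So are the
$\tilde\omega_t^i:=\omega_t^i+Q_t^i(\mu_t^j-a_t^j)$. If $\tau^1=\tau^2=0$, both
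vanish. Otherwise one of $\alpha^1,\alpha^2$ is square summable, and hence both
are. In either case $\sum_t\alpha_t^i\omega_t^i$ and
$\sum_t\alpha_t^i\tilde\omega_t^i$ converge. In particular, \eqref{eq:hyp}
holds.

By \eqref{eq:pi}, \eqref{eq:slow} and \eqref{eq:sa}, the error
$z_t:=q_t^i-Q_t^i\pi_t^j$ satisfies
\[
z_{t+1}=(1-\alpha_t^i)\,z_t+o(\alpha_t^i)+\alpha_t^i\tilde\omega_t^i.
\]
Applying Lemma~\ref{lem:avg} to each entry of $z_t$ and of $-z_t$ gives
$z_t\to0$. This is the first claim.

\medskip\noindent\emph{Step 3: The lower bound.}
Let $\lo^i:=\min_{s'}\liminf_t\,(v_t^i(s')-v_*^i(s'))$. Every state is visited
infinitely often, so each entry of $Q_t^i-Q^i(s;v_*^i)$ is at least
$\gamma\lo^i-o(1)$. By \eqref{eq:greedy}, Step~2 and \eqref{eq:shapley},
\[
\liminf_t m_t^i\ge\liminf_t\max(Q_t^i\pi_t^j)-\xi^i
\ge v_*^i(s)+\gamma\lo^i-\xi^i.
\]
By \eqref{eq:v} and Lemma~\ref{lem:avg}, the same bound holds for
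$\liminf_tv_t^i(s)$. Since $s$ was arbitrary, $\lo^i\ge\gamma\lo^i-\xi^i$.
Therefore
\begin{equation}\label{eq:lower}
\lo^i\ge-\frac{\xi^i}{1-\gamma}
\qquad\text{and}\qquad
\liminf_t m_t^i\ge v_*^i(s)-\frac{\xi^i}{1-\gamma}.
\end{equation}

\medskip\noindent\emph{Step 4: The upper bound.}
Let
\[
\hi^i:=\max_{s'}\limsup_t\,(v_t^i(s')-v_*^i(s')),\qquad
U:=\max_{s'}\limsup_t\,(v_t^1(s')+v_t^2(s')).
\]
The rewards cancel in $Q_t^1+(Q_t^2)^T$, so its entries are at most
$\gamma U+o(1)$. Theorem~\ref{thm:stage} thus applies along the sample path with
any $c>\gamma U$. Substituting \eqref{eq:W} in \eqref{eq:v} gives
\[
v_{t+1}^i\le(1-\beta_t^i)\,v_t^i+\beta_t^i\,(c-m_t^j)
+\frac{\beta_t^i}{\alpha_t}(W_{t+1}-W_t).
\]
The last terms form a convergent series by Lemma~\ref{lem:steps}(b). So
Lemma~\ref{lem:avg} gives $\limsup_tv_t^i(s)\le c-\liminf_tm_t^j$. Use
\eqref{eq:lower} for agent $j$ together with $v_*^j=-v_*^i$, let
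$c\downarrow\gamma U$, and maximize over $s$:
\begin{equation}\label{eq:upper}
\hi^i\le\gamma U+\frac{\xi^j}{1-\gamma}.
\end{equation}
Hence $U\le\hi^1+\hi^2\le2\gamma U+\xi/(1-\gamma)$. Since $\gamma<1/2$, this
bounds $U$, and \eqref{eq:upper} gives
\[
\hi^i\le\frac{\gamma\,\xi}{(1-\gamma)(1-2\gamma)}+\frac{\xi}{1-\gamma}
=\frac{\xi}{1-2\gamma}.
\]
Together with \eqref{eq:lower}, this is the second claim.
\end{proof}

The condition $\gamma<1/2$ was used only after \eqref{eq:upper}. It can be
dropped when the agents share their slow step size, however much they differ
otherwise.

\begin{corollary}\label{cor:common}
In Theorem~\ref{thm:main}, suppose that $\beta_t^1=\beta_t^2$ for all $t$, and
allow any $\gamma\in[0,1)$. Then the first claim still holds, and almost surely
\[
\limsup_{t\to\infty}|v_t^i(s)-v_*^i(s)|\le\frac{\max\{\xi^1,\xi^2\}}{1-\gamma}.
\]
\end{corollary}

\begin{proof}
Add the two updates \eqref{eq:v} and substitute \eqref{eq:W}.
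Lemmas~\ref{lem:steps}(b) and~\ref{lem:avg} give $U\le c$ for every
$c>\gamma U$, so $U\le0$. Now apply \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\section{Illustrative Example}\label{sec:example}

The window argument is easiest to see in classical fictitious play, where it
reproves the theorem of \citet{Robinson}. Let $R^2=-(R^1)^T$ and $\|R^1\|\le1$.
At time $t$, agent $i$ plays an action $a_t^i$ that maximizes the cumulative
payoff vector $Y_t^i:=\sum_{l<t}R^ia_l^j$. Then
$\Phi_t:=\max Y_t^1+\max Y_t^2$ is $t$ times the duality gap of the empirical
strategies.

Fix an integer $N\ge2$ and a time $w\ge N^n$. Choose $h\in\{1,N,\ldots,N^n\}$
such that none of the $n$ gaps of $(Y_w^1,Y_w^2)$ lies in $(2h/N,\,2h]$. Each
action played during $[w-h,w)$ has gap at most $2h$ at time $w$, and hence at
most $2h/N$. If $\bmu^1,\bmu^2$ are the action frequencies in this window, then
\[
\Phi_w-\frac{4h}{N}\le\sum_{i}(\bmu^i)^TY_w^i
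=\sum_{i}(\bmu^i)^TY_{w-h}^i\le\Phi_{w-h}.
\]
The equality holds because $Y_w^i-Y_{w-h}^i=hR^i\bmu^j$ and the game is
zero-sum. Stepping backward until the time drops below $N^n$ gives
$\Phi_t\le4t/N+2N^n$. So the duality gap is $O(t^{-1/(n+1)})$. Robinson's
induction gives the better exponent $1/(n-2)$, and the exponent must deteriorate
as the number of actions grows; see \citet{DP} for both facts.

\section{Conclusion}\label{sec:conclusion}

The convergence theorem of \citet{AYYS} needs only an averaged bound on the
stage-game dynamics, and this bound follows from a pigeonhole choice of backward
windows. The ratio of the fast step sizes appears only inside a telescoping
term, so it affects neither the error bound nor the admissible discount factors.
Our argument does not settle the case where $\gamma\ge1/2$ and the slow step
sizes are unrelated, which also lies outside the original theorem.

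\appendix

\section{Preliminary Information}\label{app:prelim}

We use the following form of martingale convergence
\citep[Chapter~12]{Williams}. Let $\omega_t$ be martingale differences with
bounded second moments, and let $\eta_t$ be deterministic and square summable.
Then $\sum_t\eta_t\omega_t$ converges almost surely. By Kronecker's lemma, it
follows that $t^{-1}\sum_{l<t}\omega_l\to0$ almost surely, which is the
martingale strong law. The next lemma is also standard.

\begin{lemma}\label{lem:avg}
Let $\eta_t\in[0,1]$ have infinite sum, let $(y_t)$ be bounded, and let
$\sum_te_t$ converge. If $x_{t+1}\le(1-\eta_t)x_t+\eta_ty_t+e_t$ for all large
$t$, then $\limsup_tx_t\le\limsup_ty_t$. If the reverse inequality holds for all
large $t$, then $\liminf_tx_t\ge\liminf_ty_t$.
\end{lemma}

\begin{proof}
Let $c>\limsup_ty_t$ and $E_t:=\sum_{l\ge t}e_l$, so that $E_t\to0$. For large
$t$, the sequence $x_t':=x_t+E_t-c$ satisfies
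\[
x_{t+1}'\le(1-\eta_t)x_t'+\eta_t(y_t+E_t-c)\le(1-\eta_t)x_t'.
\]
Every tail product of the $1-\eta_t$ is zero, so $\limsup_tx_t'\le0$. This
proves the first claim, and a change of signs gives the second.
\end{proof}

\section{Proof of Lemma~\ref{lem:steps}}\label{app:steps}

Write $\alpha_t=\alpha_t^1$ and $\beta_t=\beta_t^i$.

(a) Let $C$ be the polynomial of Assumption~\ref{as:scales} for $M/2$, and put
$\kappa:=1/(1+\deg C)$. For large $t$, we have $t\ge C(t^\kappa)$ and
$Mt/2<\lfloor Mt\rfloor\le t$. Taking $\lambda=t^{-\kappa}$ gives
$\beta_{\lfloor Mt\rfloor}\le t^{-\kappa}\alpha_t^i=O(t^{-\kappa}\alpha_t)$.

(b) Put $\rho_t:=\beta_t/\alpha_t$. Monotonicity and (a) with $M=1/2$ give
$\rho_t\to0$ and
\[
\sum_{2^l\le t<2^{l+1}}\max\{\rho_{t+1}-\rho_t,0\}
\le\beta_{2^l}\sum_{2^l\le t<2^{l+1}}
\Big(\frac1{\alpha_{t+1}}-\frac1{\alpha_t}\Big)
\le\frac{\beta_{2^l}}{\alpha_{2^{l+1}}}=O(2^{-\kappa l}).
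\]
So the increases of $\rho_t$ are summable. Since $\rho_t>0$, its decreases are
summable too. Hence
\[
\sum_{t<T}\rho_t(W_{t+1}-W_t)
=\rho_TW_T-\rho_0W_0+\sum_{t<T}(\rho_t-\rho_{t+1})W_{t+1}
\]
converges as $T\to\infty$.\qed

\end{document}
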